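\documentclass[prd,twocolumn,tightenlines,notitlepage,nofootinbib,eqsecnum,floatfix,aps,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Hpen}{H^{\mathrm{pen}}}
\newcommand{\Hlog}{H^{\mathrm{log}}}

\begin{document}
\title{Integer Programming from Quantum Annealing with a Shared Slack Register}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard mapping of an integer linear program to a quantum annealer gives every inequality its own slack register.
It spends $mL$ ancilla qubits on $m$ inequalities with $L$-bit slack, and about $n\log_2 n$ on the minimum dominating set of an $n$-vertex graph.
We show that one register can serve all inequalities at once if the ancillas are annealed later than the logical qubits, so that they remain in a transverse field.
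Using only two-body Ising couplings and single-qubit fields, we impose the constraints with $2\lceil m/g\rceil+gL$ ancillas for any integer $1\le g\le m$.
For the dominating set this gives $(1+\delta)n$ qubits in total with polynomially bounded couplings, for every fixed $\delta>0$ and large $n$, and $n+O(\sqrt{n\log n})$ qubits with couplings of size $2^{O(\sqrt{n\log n})}$.
We prove that no classical quadratic penalty has a sublinear number of ancillas for this problem, and that $\Omega(\sqrt n)$ are needed even with transverse fields.
For general programs and couplings of at most $2^B$, we find the optimal worst-case number of ancillas to be $\Theta(mL/B)$ over an explicit range of parameters.
The results are analytic, and the couplings they require lie far outside the dynamic range of present devices.
\end{abstract}

\maketitle

%=====================================================================
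\section{INTRODUCTION}
%=====================================================================

Once its bounded integer variables are expanded in binary, an integer linear program (ILP) asks for
\begin{equation}
\min_{x\in\{0,1\}^n}\ \sum_i c_ix_i
\end{equation}
under the conditions
\begin{equation}
r_a(x)\equiv b_a-\sum_i A_{ai}x_i\ge 0,\qquad a=1,\dots,m,
\label{eq:ilp}
\end{equation}
where all data are integers.
Throughout, $L\ge1$ is an integer with $-2^L\le r_a(x)<2^L$ for every $a$ and every $x\in\{0,1\}^n$.

Our running example is the minimum dominating set (MDS) problem.
Given a graph on $n\ge2$ vertices, it seeks a smallest vertex set that contains each vertex $v$ or one of its neighbors $\mathcal N(v)$.
This is the ILP with $c_v=1$ and
\begin{equation}
r_v(x)=x_v+\sum_{v'\in\mathcal N(v)}x_{v'}-1,
\end{equation}
for which $m=n$ and we may take $L=\lceil\log_2n\rceil$.

At any instant, a quantum annealer implements a transverse-field Ising Hamiltonian
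\begin{equation}
H=-\sum_j\Gamma_j\sigma^x_j+\sum_jh_j\sigma^z_j+\sum_{j<k}J_{jk}\sigma^z_j\sigma^z_k+\text{const}.
\label{eq:tim}
\end{equation}
Chang, Chen, K\"orber, Humble and Ostrowski~\cite{Chang} mapped ILP to this hardware through a quadratic unconstrained binary optimization (QUBO) problem.
Each inequality receives a binary slack register $s_a$ and a term proportional to $(r_a(x)-s_a)^2$; see also Ref.~\cite{Lucas}.
In the worst case this adds $mL$ ancillas to the $n$ logical qubits, and MDS takes $n\log_2n+O(n)$ qubits before minor embedding.
The same authors improved their success rate with annealing offsets~\cite{Lanting}, which delay selected qubits and thereby make the $\Gamma_j$ unequal.

To our knowledge, the order of these qubit counts has not been lowered by any exact two-body encoding.
The MDS formulations of Refs.~\cite{Dinneen,Pan} also spend about $\log_2|\mathcal N(v)|$ ancillas on each vertex.
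Boros, Crama and Rodr\'iguez-Heck~\cite{Boros} showed that $\lceil\log_2k\rceil-1$ auxiliary variables are necessary and sufficient to quadratize a positive monomial of degree $k$, so quadratizing the domination constraints one at a time cannot remove the logarithm.
Slack-free methods give up something else.
Quadratic surrogates do not in general preserve the optimum~\cite{Montanez,Lee}, multiplier methods iterate over a sequence of Hamiltonians~\cite{Djidjev,Hagiwara}, and exact slack-free penalties use many-body terms~\cite{Li,Mochida}.

In this work, we use the freedom behind annealing offsets to reduce the number of qubits.
A QUBO \emph{minimizes} over the slack, and different constraints want different minimizers.
A register held in a strong transverse field instead \emph{averages} over the slack, and the average detects feasibility just as well:
\begin{equation}
\frac1{2^L}\sum_{s=0}^{2^L-1}\delta_{r_a(x),s}=
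\begin{cases}2^{-L}&r_a(x)\ge0,\\0&r_a(x)<0.\end{cases}
\label{eq:average}
\end{equation}
Because averaging is linear, all constraints can use the same register.
We produce each Kronecker delta with two further qubits, however large $L$ is.

Generating interactions through mediator qubits is the idea of perturbative gadgets~\cite{KKR,OT,Cao}, and ancillas common to several gadgets appear in Ref.~\cite{CaoNagaj}.
The closest general result is that of Bravyi and Hastings~\cite{BH}, who showed that Eq.~\eqref{eq:tim} simulates diagonal interactions of any fixed order, and two-body stoquastic ones, with polynomially many qubits.
The indicator of an inequality has unbounded order, however, and those reductions are not designed to save qubits.
Our contributions are the shared register, a delta-function gadget of constant size, and the accompanying lower bounds.

%=====================================================================
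\section{RESULTS}
%=====================================================================

We give the mapping for a general ILP in Sec.~\ref{sec:mapping} and apply it to MDS in Sec.~\ref{sec:mds}.
Section~\ref{sec:lower} shows how close it is to optimal.
The two theorems are proved in Sec.~\ref{sec:methods}.

\subsection{Shared-Register Formulation of ILP}
\label{sec:mapping}

Consider Eq.~\eqref{eq:tim} on $n$ logical qubits and $N$ ancillas, with $\Gamma_j=0$ on the logical qubits.
The logical bits $x_i=(1-\sigma^z_i)/2$ are then conserved.
We write $H_x$ for the ancilla Hamiltonian in the sector $x$, and $E(x)$ for its lowest eigenvalue.

Fix $1\le g\le m$ and divide the constraints into $K=\lceil m/g\rceil$ blocks of size $g$, filling the last block with trivial constraints $r_a\equiv0$.
Let $\nu(x)$ be the number of blocks that contain a violated constraint.
For $g=1$ it is the number of violated constraints.

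\begin{theorem}
\label{thm:main}
For every $p\ge1$ and $0<\epsilon\le1$ there is an explicit Hamiltonian $\Hpen$ of the form \eqref{eq:tim}, with no transverse field on the logical qubits and with
\begin{equation}
N=2\lceil m/g\rceil+gL
\end{equation}
ancillas, such that for every $x\in\{0,1\}^n$:
\begin{enumerate}
\item[(a)] $|E(x)-p\,\nu(x)|\le\epsilon$;
\item[(b)] $H_x$ has a normalized ground state $\psi_x$ with $\|\psi_x-\psi_*\|\le\sqrt\epsilon$, where $\psi_*$ is a product state independent of $x$.
\end{enumerate}
All fields and couplings have magnitude $O\big((pK)^{10}\epsilon^{-7}2^{15gL}\big)$.
\end{theorem}

Already for $g=1$, the $mL$ slack qubits are replaced by $2m+L$ ancillas.

The construction has three parts.
The first is a register of $q=gL$ qubits, read as $g$ integers $s_1,\dots,s_g\in[0,2^L)$.
We aggregate each block into one equation, as is classical in integer programming~\cite{Bradley}, by setting
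\begin{equation}
u_k(x,s)=\sum_{j=1}^{g}2^{(L+1)(j-1)}\big[r_{(k-1)g+j}(x)-s_j\big].
\label{eq:uk}
\end{equation}
Every bracket is smaller than $2^{L+1}$ in magnitude.
If $u_k=0$, the first nonzero bracket would have to be divisible by $2^{L+1}$, so all brackets vanish.
Hence, for fixed $x$, the equation $u_k(x,s)=0$ has exactly one solution $s$ if block $k$ is satisfied, and none otherwise.
We abbreviate
\begin{equation}
S=2^q,\qquad W=2^{g(L+1)},\qquad M=pK,
\end{equation}
and note that $|u_k|\le W$.

The second part is a two-qubit \emph{detector} for each block.
It consists of a mediator with Pauli operators $X,Z$ and a flag with occupation $y\in\{0,1\}$ and flip operator $X_y$:
\begin{align}
G(u)={}&\alpha u^2+\Delta(1-X)+\lambda uZ-\Omega X_y\nonumber\\
&+y\Big[D+\tfrac23\Delta(1+2Z)+\tfrac45\lambda u\Big].
\label{eq:detector}
\end{align}
When $y=0$, the response of the mediator to the field $\lambda u$ cancels the term $\alpha u^2$.
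When $y=1$, the mediator is biased, its response is weaker, and much of $\alpha u^2$ survives.
Virtual flips of the flag therefore lower the energy appreciably only at $u=0$.
The ground energy of $G(u)$ is close to $-w\,\delta_{u,0}$, with a depth $w$ of our choice.

The third part is a transverse field on the register.
With one detector $G_k$ for each block,
\begin{equation}
\Hpen=\Gamma\sum_{j=1}^q(1-\sigma^x_j)+\sum_{k=1}^KG_k\big(u_k(x,s)\big)+M,
\label{eq:Hpen}
\end{equation}
where $j$ runs over the register qubits.
Since $u_k$ is affine in the $\sigma^z$ operators, Eq.~\eqref{eq:Hpen} has the form \eqref{eq:tim}.
The parameters are
\begin{equation}
w=pS,\quad \eta=\frac{\epsilon}{4K},\quad \Gamma=\frac{4M^2S}{\epsilon},\quad D=\frac{50q\Gamma MS}{\epsilon},
\label{eq:par1}
\end{equation}
and
\begin{equation}
\Omega^2=\frac{5wD}4,\quad \alpha=\frac{3wD}{\eta},\quad \Delta=\frac{\alpha^2W^4}{\eta},\quad \lambda^2=2\alpha\Delta,
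\label{eq:par2}
\end{equation}
with $\Omega,\lambda>0$.
The state $\psi_*$ has all flags in $\ket0$ and all other ancillas in $\ket+$.
Rounding each coefficient to within $\epsilon/(n+N)^2$ changes the energies by $O(\epsilon)$, so a rational version can be computed in polynomial time.

To solve the ILP, take $p=1+\sum_i|c_i|$ and $\epsilon=1/4$, and let
\begin{equation}
H^{\mathrm{problem}}=\sum_ic_ix_i+\Hpen .
\end{equation}
Suppose the program is feasible with optimal value $c_*$.
An optimal $x$ has energy at most $c_*+1/4$.
Every other $x$, feasible or not, has $\sum_ic_ix_i+p\nu(x)\ge c_*+1$, and so has energy at least $c_*+3/4$.
Measuring the logical qubits in any ground state thus returns an optimal solution with certainty.
A quadratic objective with integer coefficients is treated in the same way, with $p$ exceeding the sum of their magnitudes by one.

\subsection{Qubit Counts for the Dominating Set}
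\label{sec:mds}

Table~\ref{tab:mds} follows from Theorem~\ref{thm:main} with $m=n$, $L=\lceil\log_2n\rceil$, $p=n+1$ and $\epsilon=1/4$.
The choice $g=1$ brings the total number of qubits from $n\log_2n+O(n)$ down to $3n+\lceil\log_2n\rceil$.
A larger constant $g$ makes the ancillas an arbitrarily small fraction of the system while the couplings remain polynomial.
Finally, $g=\lceil\sqrt{2n/L}\,\rceil$ gives
\begin{equation}
N\le2\sqrt{2nL}+L+2 .
\label{eq:sqrt}
\end{equation}
These bounds hold for every graph.

\begin{table}[t]
\caption{Ancillas for MDS on an arbitrary $n$-vertex graph, before minor embedding. Every encoding also has $n$ logical qubits.}
\label{tab:mds}
\begin{ruledtabular}
\begin{tabular}{lll}
Encoding & Ancillas & Couplings\\ \hline
Slack QUBO~\cite{Chang,Dinneen,Pan} & $n\log_2n+O(n)$ & $n^{O(1)}$\\
$g=1$ & $2n+\lceil\log_2n\rceil$ & $n^{O(1)}$\\
$g=\lceil2/\delta\rceil$ & $\delta n+O(\delta^{-1}\log n)$ & $n^{O(1/\delta)}$\\
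$g=\lceil\sqrt{2n/L}\,\rceil$ & $O(\sqrt{n\log n})$ & $2^{O(\sqrt{n\log n})}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Lower Bounds}
\label{sec:lower}

A \emph{penalty} for a feasible set $F\subseteq\{0,1\}^n$ is a Hamiltonian \eqref{eq:tim}, with no transverse field on the logical qubits, such that
\begin{equation}
|E(x)|\le\tfrac1{20}\ \ (x\in F),\qquad E(x)\ge1\ \ (x\notin F).
\end{equation}
It is \emph{diagonal} if all $\Gamma_j$ vanish, and it has \emph{range} $2^B$ if all its fields and couplings have magnitude at most $2^B$.
Every exact QUBO penalty is a diagonal penalty after rescaling.
Theorem~\ref{thm:main} gives a penalty for $p=2$ and $\epsilon=1/20$.
The definition concerns the feasible set, since an unrestricted encoding of the optimum could simply solve the instance first.

\begin{theorem}
\label{thm:lower}
The following hold with absolute implied constants.
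\begin{enumerate}
\item[(a)] Every diagonal penalty for the dominating sets of $n/3$ disjoint triangles has more than $n/14$ ancillas.
\item[(b)] For all large $n$, there is an $n$-vertex graph such that every penalty for its dominating sets has $\Omega(\sqrt n)$ ancillas.
For each $B\ge1$ there is also one for which range $2^B$ requires $\Omega\big(n/(B+\log n)\big)$ ancillas.
\item[(c)] If $n\ge4(m+L)$ and $B\ge L\ge2\log_2(8n)$, there is a system \eqref{eq:ilp} for which every penalty of range $2^B$ has $\Omega(mL/B)$ ancillas.
\end{enumerate}
\end{theorem}

Parts (a) and the first half of (b) place no limit on the couplings.
By (a), no QUBO penalty can match the last row of Table~\ref{tab:mds}, or the preceding row when $\delta<1/14$ and $n$ is large.
The transverse field on the ancillas is therefore essential.
By (b), Eq.~\eqref{eq:sqrt} is optimal to within a factor $O(\sqrt{\log n})$.

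Part (c) is tight.
Its hypotheses imply $m\le2^L$, so the penalty of Theorem~\ref{thm:main} has range $2^{C_0gL}$ for an absolute constant $C_0\ge1$.
Choosing $g=\lfloor B/(C_0L)\rfloor$ gives $N=O(mL/B+B)$.
Under the hypotheses of (c), the optimal worst-case number of ancillas is thus
\begin{equation}
N=\Theta(mL/B)\qquad\text{for } C_0L\le B\le\sqrt{mL}.
\label{eq:tight}
\end{equation}
At the lower end of this window the couplings have $O(L)$ bits, as they do in the slack QUBO, and the optimum is $\Theta(m)$ ancillas instead of $mL$.

%=====================================================================
\section{DISCUSSION}
%=====================================================================

\subsection{Time Evolution with Delayed Ancillas}

The ancillas do not have to search for their ground state, because $\psi_*$ is nearly correct for every $x$.
As a consequence, the mapping reproduces an entire slack-free anneal.
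Let $\Hlog(t)$ act on the logical qubits alone, for example $\Hlog(t)=-\gamma(t)\sum_i\sigma^x_i+\sum_ic_ix_i$ with $\gamma$ decreasing to zero.

\begin{corollary}
\label{cor:dyn}
Suppose $\|\Hlog(t)\|\le\Lambda$ for $0\le t\le T$.
Let $U$ and $U_0$ be the evolutions over this interval under $\Hlog(t)+\Hpen$ and $\Hlog(t)+p\,\nu(x)$, with $\hbar=1$.
For every normalized logical state $\phi$,
\begin{equation}
\big\|U(\phi\otimes\psi_*)-(U_0\phi)\otimes\psi_*\big\|\le\sqrt\epsilon\,(2+T+2\Lambda T).
\end{equation}
\end{corollary}

\begin{proof}
Define isometries by $V\ket x=\ket x\otimes\psi_x$ and $V_*\ket x=\ket x\otimes\psi_*$.
Theorem~\ref{thm:main} gives $\|V-V_*\|\le\sqrt\epsilon$ and $\|\Hpen V-Vp\nu\|\le\epsilon$.
Since $\Hlog V_*=V_*\Hlog$, we have $\|\Hlog V-V\Hlog\|\le2\Lambda\sqrt\epsilon$.
Duhamel's formula then yields $\|UV-VU_0\|\le T(\epsilon+2\Lambda\sqrt\epsilon)$.
Replacing $V$ by $V_*$ in both places costs at most $2\sqrt\epsilon$.
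\end{proof}

For $g=1$, the logical qubits therefore evolve as if the hardware offered the many-body term that counts violated inequalities.
Once $\gamma=0$, the bits $x$ are conserved.
The ancilla fields can then be switched off at any rate without changing the distribution of $x$, and the run ends with an ordinary readout.

\subsection{Idealizations of the Hardware}

Equation~\eqref{eq:Hpen} uses three nonzero transverse fields, $\Gamma$, $\Omega$ and $\Delta$, in addition to that of the logical qubits.
It is an instantaneous Hamiltonian of the kind obtained in the per-qubit schedule model of Ref.~\cite{Chang}, where the factors multiplying the Ising terms can be absorbed into $h_j$ and $J_{jk}$.
Corollary~\ref{cor:dyn} assumes in addition that the logical transverse field can be lowered while everything else is held fixed.
Both uses need a wider and more independent control of the schedules than commercial offsets provide.

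The main cost is dynamic range.
For MDS with $g=1$, the weight $p=2$ suffices, since adding one vertex repairs any given violation.
Even so, the bound in Theorem~\ref{thm:main} is of order $n^{25}$.
We have not optimized this exponent.
If the largest coupling is fixed by the device, the energy scale of the problem shrinks by the same factor, and the annealing time, control precision and temperature must follow.
We treat a closed system and claim no reduction of the time to solution.
As in the earlier work cited above, qubits are counted before minor embedding.

\subsection{Final Remarks}

Keeping the ancillas in a transverse field lowers the qubit cost of inequality constraints by an unbounded factor, and for MDS it goes below what any QUBO penalty can achieve.
We leave three questions open.
One is to close the factor $\sqrt{\log n}$ between Eq.~\eqref{eq:sqrt} and Theorem~\ref{thm:lower}(b).
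Another is whether diagonal penalties for MDS need order $n\log n$ ancillas or only order $n$.
The most important for experiments is how far the polynomial dynamic range can be reduced.

%=====================================================================
\section{METHODS}
\label{sec:methods}
%=====================================================================

\subsection{The Two-Qubit Detector}

Let $\chi_*=\ket{y{=}0}\otimes\ket+$.
Inequalities between Hermitian operators refer to the positive semidefinite order.

\begin{lemma}
\label{lem:detector}
Let $w,W\ge1$, $0<\eta\le1$ and $D\ge50w^2/\eta$, and choose $\Omega,\alpha,\Delta,\lambda$ by Eq.~\eqref{eq:par2}.
For every integer $|u|\le W$, the ground energy $e(u)$ and the normalized ground state $\chi(u)$ of $G(u)$ satisfy
\begin{align}
|e(u)+w\,\delta_{u,0}|&\le\eta,\label{eq:L1}\\
1-|\langle\chi_*|\chi(u)\rangle|^2&\le\tau\equiv3w/D,\label{eq:L2}\\
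G(u)&\ge\tfrac D4\big(1-\ket{\chi_*}\bra{\chi_*}\big)-\tfrac72w.\label{eq:L3}
\end{align}
\end{lemma}

The rest of this subsection proves the lemma.
The hypotheses give
\begin{equation}
D\ge50,\ \ \alpha\ge3D,\ \ \Delta\ge\alpha^2W^4,\ \ \Omega\le\frac D6,\ \ \lambda W\le\frac\Delta3 .
\label{eq:orders}
\end{equation}

\subsubsection{The two branches}

Let $G_0$ and $G_1$ be the $2\times2$ diagonal blocks of $G(u)$ for $y=0$ and $y=1$.
The off-diagonal blocks are $-\Omega$ times the identity.
With $f(z)=\sqrt{\Delta^2+z^2}$, the lower eigenvalues of $G_0$ and $G_1$ are
\begin{align}
e_0&=\alpha u^2+\Delta-f(\lambda u),\\
e_1&=\alpha u^2+D+\tfrac53\Delta+\tfrac45\lambda u-f\big(\tfrac43\Delta+\lambda u\big).
\end{align}
In each block the upper eigenvalue lies at least $2\Delta$ higher.

For $z\ge0$ we have $1+z/2-z^2/8\le\sqrt{1+z}\le1+z/2$.
Together with $\lambda^2=2\alpha\Delta$, this gives
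\begin{equation}
0\le e_0\le\frac{\alpha^2u^4}{2\Delta}\le\frac\eta2 .
\end{equation}
Next, $f(4\Delta/3)=5\Delta/3$ and $f'(4\Delta/3)=4/5$.
By Taylor's theorem, $e_1=D+\alpha u^2-f''(z)\lambda^2u^2/2$ at some $z\ge4\Delta/3-\lambda W\ge\Delta$.
There $f''(z)=\Delta^2/f(z)^3\le1/(2\Delta)$, and so
\begin{equation}
e_1\ge D+\alpha u^2/2 .
\end{equation}

\subsubsection{Ground energy}

Write $e=e(u)$.
The variational principle gives $e\le e_0\le1/2$, so $G_1-e$ is positive definite.
The matrix $G(u)-e$ is positive semidefinite and singular, and hence so is its Schur complement.
This means that
\begin{equation}
e=\lambda_{\min}(G_0-\Sigma),\qquad \Sigma=\Omega^2(G_1-e)^{-1},
\label{eq:schur}
\end{equation}
where $\lambda_{\min}$ denotes the lowest eigenvalue.

If $u\ne0$, then $e_1-e\ge\alpha/2$ and $\|\Sigma\|\le2\Omega^2/\alpha=5\eta/6$.
Therefore $|e|\le\eta$.

If $u=0$, then $e_0=0$, so $e\le0$ and $|e|\le\|\Sigma\|\le\Omega^2/D=5w/4$.
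In this case $G_1=D+\frac{10}3\Delta(1-\Pi)$, with the rank-one projector $\Pi=\frac12(1+\frac35X-\frac45Z)$.
It follows that
\begin{equation}
\Big\|\Sigma-\frac{5w}4\Pi\Big\|\le\max\Big\{\frac{\Omega^2|e|}{D^2},\frac{3\Omega^2}{10\Delta}\Big\}\le\frac\eta{32}.
\end{equation}
Here the first entry is at most $25w^2/(16D)$, and the second equals $\alpha\eta/(8\Delta)$.
In the basis $\ket+,\ket-$,
\begin{equation}
G_0-\frac{5w}4\Pi=\begin{pmatrix}-w&w/2\\w/2&2\Delta-w/4\end{pmatrix}.
\end{equation}
The lower eigenvalue of this matrix lies between $-w-w^2/(8\Delta)$ and $-w$, and $w^2/(8\Delta)\le\eta/400$.
Equation~\eqref{eq:schur} now gives Eq.~\eqref{eq:L1}.

\subsubsection{Ground state and gap}

Split $\chi(u)=(\chi_0,\chi_1)$ according to $y$.
The eigenvalue equations are
\begin{equation}
(G_0-e)\chi_0=\Omega\chi_1,\qquad(G_1-e)\chi_1=\Omega\chi_0 .
\end{equation}
The second gives $\|\chi_1\|^2\le\Omega^2/(D-1/2)^2\le1.3\,w/D$.
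Projecting the first onto $\ket-$ gives
\begin{equation}
(2\Delta+\alpha u^2-e)\langle-|\chi_0\rangle=\Omega\langle-|\chi_1\rangle-\lambda u\langle+|\chi_0\rangle .
\end{equation}
The factor on the left is at least $\Delta$.
By Eq.~\eqref{eq:orders},
\begin{equation}
|\langle-|\chi_0\rangle|^2\le\frac{2\Omega^2}{\Delta^2}+\frac{4\alpha W^2}{\Delta}\le\Big(0.01+\frac43\Big)\frac wD .
\end{equation}
Adding the two bounds proves Eq.~\eqref{eq:L2}.

All eigenvalues of $G_0\oplus G_1$ other than $e_0$ are at least $D$.
By Weyl's inequality, the second eigenvalue of $G(u)$ is at least $D-\Omega\ge e+D/2$.
Hence $G(u)\ge e+\frac D2(1-\ket\chi\bra\chi)$.
The projectors onto $\chi$ and $\chi_*$ differ by at most $\sqrt\tau$ in norm.
The triangle inequality and $(a+b)^2\le2a^2+2b^2$ then give
\begin{equation}
1-\ket{\chi_*}\bra{\chi_*}\le2\big(1-\ket\chi\bra\chi\big)+2\tau .
\end{equation}
Since $e\ge-2w$ and $D\tau/2=3w/2$, Eq.~\eqref{eq:L3} follows.
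\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}

The parameters \eqref{eq:par1} satisfy $D=200qM^3S^2/\epsilon^2$ and $w^2/\eta\le4M^2S^2/\epsilon$, so Lemma~\ref{lem:detector} applies.
Note that $Kw=MS$ and $K\eta=\epsilon/4$.
Fix $x$ and write $\nu=\nu(x)$.
We bound $E(x)$ from both sides in the manner of the Born--Oppenheimer approximation, with the register as the slow variable.

\subsubsection{Lower bound on the energy}

Let $P_k$ project the register onto the solution of $u_k(x,s)=0$, with $P_k=0$ if block $k$ is violated.
Let $\ket\omega=\ket+^{\otimes q}$ and $P=\ket\omega\bra\omega$.
Each detector term is block diagonal in $s$, so Eq.~\eqref{eq:L1} gives $G_k\ge-wP_k-\eta$.
The transverse-field term of the register is at least $2\Gamma(1-P)$.
Thus
\begin{equation}
H_x\ge2\Gamma(1-P)-Y+M-\frac\epsilon4,\qquad Y=w\sum_kP_k .
\end{equation}
Exactly $K-\nu$ of the $P_k$ have rank one, and the others vanish.
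Consequently
\begin{equation}
\bra\omega Y\ket\omega=M-p\nu,\quad\|Y\omega\|\le M\sqrt S,\quad\|Y\|\le MS.
\end{equation}
We now argue as in the projection lemma of Ref.~\cite{KKR}.
For a unit register vector $\varphi$ with $\|(1-P)\varphi\|=\beta$,
\begin{align}
&\bra\varphi2\Gamma(1-P)-Y+M\ket\varphi\nonumber\\
&\qquad\ge p\nu-2M\sqrt S\,\beta+(2\Gamma-MS)\beta^2\nonumber\\
&\qquad\ge p\nu-\frac{M^2S}{2\Gamma-MS}\ \ge\ p\nu-\frac\epsilon7 .
\end{align}
Therefore $E(x)\ge p\nu-\epsilon$.

\subsubsection{Upper bound on the energy}

Choose each $\chi(u)$ real, with positive overlap with $\chi_*$, and take the trial state
\begin{equation}
\Psi=\frac1{\sqrt S}\sum_s\ket s\otimes\Phi_s,\qquad\Phi_s=\bigotimes_k\chi\big(u_k(x,s)\big).
\end{equation}
By Eq.~\eqref{eq:L1}, the detectors and the constant contribute
\begin{equation}
M+\frac1S\sum_{s,k}e\big(u_k(x,s)\big)\le p\nu+\frac\epsilon4 .
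\end{equation}
By Eq.~\eqref{eq:L2}, each single-detector overlap is at least $1-\tau$.
Hence $\|\Phi_s-\chi_*^{\otimes K}\|^2\le2K\tau$ for every $s$.
If $s^{(j)}$ denotes $s$ with its $j$th bit flipped, then
\begin{equation}
\bra\Psi1-\sigma^x_j\ket\Psi=\frac1{2S}\sum_s\|\Phi_s-\Phi_{s^{(j)}}\|^2\le4K\tau .
\end{equation}
The register field therefore contributes at most $4q\Gamma K\tau=12q\Gamma MS/D<\epsilon/4$.
This gives $E(x)\le p\nu+\epsilon$ and proves part (a).

\subsubsection{The ancilla state}

Apply Eq.~\eqref{eq:L3} to every detector and use $D/4\ge2\Gamma$.
The projector $P$ and the $K$ projectors onto $\chi_*$ commute, and their product projects onto $\psi_*$.
It follows that
\begin{equation}
H_x\ge2\Gamma\big(1-\ket{\psi_*}\bra{\psi_*}\big)-\tfrac72MS+M .
\end{equation}
Since $E(x)\le M+1$ and $MS\ge2$, any normalized ground state obeys
\begin{equation}
1-|\langle\psi_*|\psi_x\rangle|^2\le\frac{4MS}{2\Gamma}\le\frac\epsilon2 .
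\end{equation}
With the phase chosen to make the overlap positive, $\|\psi_x-\psi_*\|^2\le\epsilon$.
This is part (b).

\subsubsection{Size of the couplings}

For an affine function of spins, the magnitudes of its coefficients sum to its maximum magnitude.
For $u_k$ this sum is at most $W$.
Each of $\alpha W^2$, $\lambda W$, $D$, $\Omega$ and $\Gamma$ is at most $\Delta$, so every coefficient of $\Hpen$ is $O(K\Delta)$.
Equations~\eqref{eq:par1} and \eqref{eq:par2} give $\alpha=2400qM^4S^3/\epsilon^3$, and therefore
\begin{equation}
K\Delta=O\big(q^2K^2M^8S^6W^4\epsilon^{-7}\big)=O\big(M^{10}S^{15}\epsilon^{-7}\big),
\end{equation}
where we used $K\le M$, $q^2\le2S$ and $W\le S^2$.
The ancillas are the $q=gL$ register qubits and the $2K$ detector qubits.
\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:lower}}

\subsubsection{Diagonal penalties}

We prove (a) by counting additive quadruples, a standard device of additive combinatorics~\cite{TaoVu}.
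Let $t=n/3$, and consider the $4^t$ dominating sets that meet each triangle in an odd number of vertices.
In a diagonal penalty, each of them attains $E(x)$ at one of the $2^N$ ancilla configurations.
Some configuration therefore serves a subfamily $\mathcal Z$ with $|\mathcal Z|\ge4^t2^{-N}$.
Fixing it leaves a quadratic polynomial $Q(x)\ge E(x)$.
This polynomial is at least $-1/20$ everywhere, at most $1/20$ on $\mathcal Z$, and at least $1$ on non-dominating sets.

Call $(x^1,x^2,x^3,x^4)\in\mathcal Z^4$ a quadruple if $x^1\oplus x^2=x^3\oplus x^4$.
The sum $x^1\oplus x^2$ is even on each triangle, so it takes at most $4^t$ values.
By the Cauchy--Schwarz inequality, there are at least $|\mathcal Z|^4/4^t$ quadruples.

In a quadruple, each coordinate is either constant or equal to $1$ in exactly two of the four strings.
Flip all nonconstant coordinates, and call the resulting strings $\tilde x^1,\dots,\tilde x^4$.
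Complementing two 2-element subsets of a 4-element set preserves the size of their intersection.
Hence $\sum_lx^l_i$ and $\sum_lx^l_ix^l_j$ are unchanged for all $i,j$, and
\begin{equation}
\sum_{l=1}^4Q(\tilde x^l)=\sum_{l=1}^4Q(x^l)\le\frac4{20}.
\end{equation}
Each $Q(\tilde x^l)$ is then at most $7/20$, so every $\tilde x^l$ is a dominating set.

Suppose the four strings were distinct on some triangle.
There they would be $100$, $010$, $001$ and $111$.
The flip would turn $111$ into $000$ and leave the triangle undominated, a contradiction.
Given $x^1$, this excludes $6$ of the $16$ choices of $(x^2,x^3)$ on each triangle, and $x^4$ is determined by the other three.
There are thus at most $|\mathcal Z|\,10^t$ quadruples.
Comparing the two counts gives $|\mathcal Z|^3\le40^t$, whence
\begin{equation}
N\ge\frac n9\log_2\frac85>\frac n{14}.
\end{equation}

\subsubsection{Removing the logical couplings}

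For (b) and (c) we count parameters.
The order $n^2$ couplings among logical qubits would spoil the count, so we eliminate them first.

Consider a finite family $\mathcal F$ of distinct feasible sets.
Write $x=(\xi,z)$ with $z\in\{0,1\}^3$, and assume that every point with $z\ne0$ is feasible in every member.
Suppose each member has a penalty with $N$ ancillas, adding idle ones if necessary.
We may assume $1\le N\le n$, since for $N>n$ all the claimed bounds hold.

Decompose $H_x=Q(x)+H'_x(\theta)$.
The quadratic polynomial $Q$ collects all terms that involve no ancilla.
The vector $\theta\in\mathbb R^d$ lists the remaining coefficients, where
\begin{equation}
d=nN+\tbinom N2+2N\le3nN .
\end{equation}
The matrix $H'_x(\theta)$ is real symmetric of size $2^N$, is linear in $\theta$, and has norm at most $\|\theta\|_1$.
Define
\begin{equation}
I(\xi,\theta)=\sum_{z\in\{0,1\}^3}(-1)^{|z|}\lambda_{\min}\big(H'_{(\xi,z)}(\theta)\big),
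\end{equation}
where $|z|=z_1+z_2+z_3$.
A third difference annihilates $Q$, so $I=\sum_z(-1)^{|z|}E(\xi,z)$.
It follows that
\begin{equation}
I\le\tfrac8{20}\ \text{if $(\xi,0)$ is feasible},\qquad I\ge\tfrac{13}{20}\ \text{otherwise}.
\label{eq:margin}
\end{equation}

\emph{Bounded range.}
If $\|\theta-\theta'\|_\infty\le1/(40d)$, the corresponding values of $I$ differ by at most $1/5$.
By Eq.~\eqref{eq:margin}, the two penalties then have the same feasible set.
The cube $[-2^B,2^B]^d$ is covered by $(81d\,2^B)^d$ cubes of side $1/(40d)$.
For penalties of range $2^B$, therefore,
\begin{equation}
\log_2|\mathcal F|=O\big(nN(B+\log n)\big).
\label{eq:count1}
\end{equation}

\emph{Unbounded range.}
We use a theorem of Warren~\cite{Warren}, much as it is used to bound Vapnik--Chervonenkis dimensions~\cite{GJ}.
It implies that, for $R$ real polynomials of degree at most $\kappa$ in $d$ variables, the set where none of them vanishes has at most $(C\kappa R)^d$ connected components.
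Here $C$ is an absolute constant.

Suppose the members of $\mathcal F$ realize all $2^R$ feasibility patterns on $R$ test points $(\xi,0)$.
On eight copies of the ancilla space, indexed by $z$, let $\mathcal I_\xi(\theta)$ be the sum of the operators $(-1)^{|z|}H'_{(\xi,z)}(\theta)$, each acting on its own copy.
Then $I(\xi,\theta)$ is an eigenvalue of $\mathcal I_\xi(\theta)$.
Choose $\mu\in(8/20,13/20)$ that is not an eigenvalue of any $\mathcal I_\xi(\theta)$ at the finitely many $\theta$ belonging to $\mathcal F$.

The $R$ polynomials $\det(\mathcal I_\xi(\theta)-\mu)$ have degree at most $2^{8N}$.
On a connected set where none of them vanishes, each continuous function $I(\xi,\theta)-\mu$ has no zero and so keeps its sign.
By Eq.~\eqref{eq:margin}, different patterns lie in different components.
Hence
\begin{equation}
R\le3nN\big(8N+\log_2(CR)\big).
\label{eq:count2}
\end{equation}

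\subsubsection{Hard graphs}

Let $\ell=\lfloor(n-3)/2\rfloor$.
Take an independent set $v_1,\dots,v_\ell$ and a clique $v'_1,\dots,v'_\ell$, with an arbitrary set of edges between them.
Join each of the remaining three or four vertices to all other vertices, and let three of them carry the bits $z$.
Any set with $z\neq0$ is dominating.

The test set $\{v_k:k\ne i\}\cup\{v'_j\}$ is dominating exactly when $v_i$ and $v'_j$ are adjacent.
These graphs thus realize all patterns on $R=\ell^2$ test points, and $\log_2|\mathcal F|=\ell^2$.
Equation~\eqref{eq:count2} gives $N(N+\log n)=\Omega(n)$, and hence $N=\Omega(\sqrt n)$.
Equation~\eqref{eq:count1} gives $N=\Omega\big(n/(B+\log n)\big)$.
This proves (b).

\subsubsection{Hard integer programs}

Let $L'=\lfloor L/2\rfloor$.
Divide the $n$ variables into the three bits $z$, selector bits $\zeta_1,\dots,\zeta_m$, the $L'$ bits of an integer $t\in[0,2^{L'})$, and data bits $v_1,\dots,v_\ell$.
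The hypotheses of (c) give $\ell\ge n/2$ and $L'\ge L/3$.
For arbitrary integers $0\le A_{ai}<2^{L'}$, impose
\begin{equation}
r_a=t+n2^{L'}(|z|+\zeta_a)-\sum_{i=1}^{\ell}A_{ai}v_i\ge0 .
\end{equation}
Then $|r_a|<5n2^{L/2}\le2^L$, and every point with $z\ne0$ is feasible.

Now set $z=0$, let $\zeta_a$ be the only selector equal to $0$, and let $v_i$ be the only data bit equal to $1$.
This point is feasible exactly when $t\ge A_{ai}$.
The feasible set therefore determines the matrix $A$, and $\log_2|\mathcal F|=m\ell L'\ge mnL/6$.
Since $B\ge\log_2n$, Eq.~\eqref{eq:count1} gives $N=\Omega(mL/B)$, which proves (c).
\hfill$\square$

%=====================================================================
\section{DATA AVAILABILITY}
%=====================================================================

No experiments or simulations were performed, and no data were generated.

\end{document}
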